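# Kapranov modules over arbitrary rings: a prime-power linearization theorem and a linear recursion for all brackets

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

### 1.1 The state of the art

Let $(L,A)$ be a pair of real or complex Lie algebroids, and put $B=L/A$. The main theorem of Laurent-Gengoux, Stiénon and Xu [1] has two parts.

- $B$ is a Kapranov $A$-module, canonical up to isomorphism, and its tensor $R_2$ represents the Atiyah class $\alpha$.
- For a matched pair with a flat torsion-free connection, $R_{n+1}=\partial^\nabla R_n$.

The best later results that I know are the following.

- The same authors [2] gave full proofs and showed that the Kapranov module is linearizable if and only if $\alpha=0$. For the underlying filtered module, this criterion is due to Calaque–Căldăraru–Tu [3] and Calaque [4].
- For general pairs, the $R_n$ can be computed by nonlinear recursions involving all earlier terms [2, 5].
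- The construction and the criterion extend to dg manifolds (Mehta, Seol, Stiénon, Xu [6]) and to dg Lie algebroids (Bandiera–Seol–Stiénon–Xu [7]).

These are all theorems in characteristic zero, and their symmetrization maps divide by $n!$. Over general rings, Grinberg [8] treats the tensor-algebra variant of [3].

This paper proves both parts of the theorem of [1] over **every commutative ring** (Theorem A). It then finds exactly the degrees in which linearization can first fail: **the prime powers** (Theorems B and C). The characteristic-zero criterion is a special case. Finally, in the original smooth setting, it extends $R_{n+1}=\partial^\nabla R_n$ to a **linear recursion valid for every Lie pair** (Theorem D).

To my knowledge these four theorems are new. The literature is cited from memory.

### 1.2 Definitions

Let $\Bbbk$ be a commutative ring and $\mathcal O$ a commutative $\Bbbk$-algebra. A *Lie pair* is a Lie–Rinehart algebra $L$ over $(\Bbbk,\mathcal O)$ with a Lie–Rinehart subalgebra $A$, such that $A$ and $B=L/A$ are finitely generated projective $\mathcal O$-modules. Smooth pairs are the case $\mathcal O=C^\infty(M)$, where we identify bundles with their modules of sections.

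Tensor products, Homs and symmetric algebras $S(E)$ are taken over $\mathcal O$. "$A$-linear" means $\mathcal O$-linear and $A$-equivariant. We write $S_+E=\bigoplus_{n\ge1}S^nE$, and $\operatorname{pr}:S(E)\to E$ for the projection. For $I\subset[n]=\{1,\dots,n\}$, put $e_I=\prod_{i\in I}e_i$. The notation $\mathcal P\vdash I$ means that $\mathcal P$ is a partition of $I$ into nonempty blocks.

The class of $l\in L$ in $B$ is $\bar l$. The Bott action of $A$ on $B$ is $\nabla_a\bar l=\overline{[a,l]}$. If an $L$-connection $\nabla$ on $B$ extends it, the curvature $R^\nabla(a,l)b$ represents the Atiyah class $\alpha\in H^1(A;\operatorname{Hom}(B\otimes B,B))$. Changing $\nabla$ by $g\in\operatorname{Hom}(B\otimes B,B)$ changes this cocycle by $d_Ag$.

A *Kapranov $A$-module* is a finitely generated projective $\mathcal O$-module $E$ with an $A$-action $\nabla$ and maps $R_n:A\otimes S^nE\to E$, $n\geq2$, such that
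$$a\cdot(e_1\cdots e_n)=\nabla_a(e_1\cdots e_n)+\sum_{|I|\ge2}R_{|I|}(a;e_I)\,e_{I^c}\tag{1}$$
is an $A$-module structure on $S(E)$. Projecting the module identity to $E$ gives
$$d_AR_n(a,a';e_{[n]})+\sum_{2\le|I|<n}\Big(R\big(a;R(a';e_I)e_{I^c}\big)-R\big(a';R(a;e_I)e_{I^c}\big)\Big)=0.\tag{2}$$
These are the $L_\infty[1]$ identities for the brackets of [1] on $\Lambda A^*\otimes E$, evaluated on $E$. They extend to all elements by $\Lambda A^*$-multilinearity.

A *formal map* $F:S(E)\to S(E')$ is an $\mathcal O$-linear map of the form
$$F(1)=1,\qquad F(e_1\cdots e_n)=\sum_{\mathcal P\vdash[n]}\prod_{I\in\mathcal P}f(e_I),$$
where $f:S_+E\to E'$ is $\mathcal O$-linear. An *isomorphism* of Kapranov modules is a bijective $A$-linear formal map. In characteristic zero, formal maps are exactly the coalgebra maps preserving $1$, so these are the definitions of [1].

Put $D=U(L)/U(L)A$, with its order filtration $D_n$. A *chart* is an $\mathcal O$-linear map $\pi:D\to B$ with $\pi(1)=0$ and $\pi(l\cdot1)=\bar l$.

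### 1.3 The theorems

**Theorem A.** *Every Lie pair over any commutative ring has charts. Each chart determines a Kapranov $A$-module structure on $B$ extending the Bott action.*

1. *Any two of these structures are related by a distinguished isomorphism with linear part the identity. These isomorphisms are compatible with composition.*
2. *The cocycle $-R_2$ represents $\alpha$.*
3. *If $L=A\bowtie B$ and $B$ has a flat torsion-free $B$-connection $\nabla$, some chart satisfies $R_{n+1}=\partial^\nabla R_n$ for all $n\geq2$.*
4. *For smooth pairs, the structures constructed in [1] come from charts.*

The sign in item 2 is a convention: transport by $-\mathrm{id}_B$ replaces $R_n$ by $(-1)^{n-1}R_n$.

Call a chart *$n$-linear* if $R_k=0$ for $2\le k\le n$. Call the pair *$n$-linearizable* if its Kapranov module is isomorphic to one with this property. *Linearizable* means the case $n=\infty$. For $n\geq 2$ put
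$$\nu(n)=\begin{cases}p&\text{if $n$ is a power of the prime $p$,}\\1&\text{otherwise.}\end{cases}$$

**Theorem B.** *Let $n\ge2$ and let $\pi$ be an $(n-1)$-linear chart. If $n=2$, assume $\alpha=0$. Then $R_n$ is a cocycle, and its class vanishes exactly when $\pi|_{D_{n-1}}$ extends to an $n$-linear chart. Moreover,*
$$\nu(n)\,[R_n]=0\quad\text{in }H^1\big(A;\operatorname{Hom}(S^nB,B)\big).$$
*Consequently:*

1. *If $n$ is not a prime power, every $(n-1)$-linearizable pair is $n$-linearizable.*
2. *Over a $\mathbb Z_{(p)}$-algebra, a $p^r$-linearizable pair ($r\ge1$) is $(p^{r+1}-1)$-linearizable.*
3. *If $\alpha=0$ and, for each prime power $q=p^r$, the group $H^1(A;\operatorname{Hom}(S^qB,B))$ has no $p$-torsion, then the pair is linearizable.*

**Theorem C (sharpness).** *Let $q=p^r$ with $r\geq1$, and let $\Bbbk$ be a field of characteristic $p$. There is a pair of finite-dimensional Lie algebras over $\Bbbk$ with $\alpha=0$ that is $(q-1)$-linearizable but not $q$-linearizable.*

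Thus the criterion of [2–4] fails in every positive characteristic, and no fixed finite order of linearizability can replace it.

For the last theorem, let $(L,A)$ be a smooth pair. Fix a splitting $j:B\to L$ and an $L$-connection $\nabla$ on $B$ extending the Bott action. Assume $\nabla$ is torsion-free, that is, $\nabla_l\bar l'-\nabla_{l'}\bar l=\overline{[l,l']}$. This loses no generality (§6). For $b\in B$, define covariant derivatives on $B$ and $L$ by
$$\nabla_bb'=\nabla_{jb}b',\qquad \nabla_bl=\operatorname{pr}_A[jb,l]+j\nabla_{jb}\bar l .$$
Both are $\mathcal O$-linear in $b$. For a tensor $T$ depending polynomially on $x\in B$, put $(\delta T)(x)=(\nabla_xT)(x)$. Define $K(x):L\to B$ by $K(x)l=R^\nabla(l,jx)x$.

**Theorem D.** *Define $P_n(x)\in\operatorname{End}B$ and $Q_n(x)\in\operatorname{Hom}(L,B)$, homogeneous of degree $n$ in $x$, by $P_0=\mathrm{id}$, $Q_0l=\bar l$, $P_1=Q_1=0$ and*
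$$nQ_n=\delta Q_{n-1}-P_{n-2}K,\qquad (n+1)P_n=\delta P_{n-1}+Q_nj\qquad(n\ge2).$$
*Then the tensors given by the PBW map of [1] satisfy*
$$\sum_{n\ge2}\frac{R_n(a;x^n)}{n!}=\Big(\sum_nP_n(x)\Big)^{-1}\Big(\sum_nQ_n(x)\Big)a .$$

**Borrowed ideas.** The partition formula in §3 is modelled on Mil'ner's map for enveloping algebras (see [9]). The use of a gcd of binomial coefficients recalls Lazard's work on formal group laws. Section 5 uses localization at an Euler class, as in work of Borel and Quillen. Section 6 uses the classical passage from a Riccati equation to a Jacobi equation.

## 2. Three lemmas

Write $\langle s\rangle$ for an element $s$ of a module $M$, regarded as a generator of $S(M)$. Define
$$\gamma_E:S(E)\to S(S_+E),\qquad \gamma_E(e_1\cdots e_n)=\sum_{\mathcal P\vdash[n]}\prod_{I\in\mathcal P}\langle e_I\rangle,\qquad\gamma_E(1)=1.$$
Then $S(\operatorname{pr})\gamma_E=\mathrm{id}$.

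Given elements $x_I\in E$ for nonempty $I\subset[n]$, put $y_J=\sum_{\mathcal P\vdash J}\prod_{I\in\mathcal P}x_I$. Then
$$\gamma_E(y_{[n]})=\sum_{\mathcal Q\vdash[n]}\prod_{J\in\mathcal Q}\langle y_J\rangle,\tag{3}$$
because both sides are the same sum over pairs of partitions with $\mathcal P$ refining $\mathcal Q$.

**Lemma 1.** *An $\mathcal O$-linear map $F:S(E)\to S(E')$ with $F(1)=1$ and $F(S_+E)\subset S_+E'$ is formal if and only if $\gamma_{E'}F=S(F)\gamma_E$. Hence composites and inverses of formal maps are formal.*

*Proof.* If $F$ is formal, use (3) with $x_I=f(e_I)$. Conversely, applying $S(\operatorname{pr})$ gives $F=S(\operatorname{pr}F)\gamma_E$, which is formal. ∎

**Lemma 2.** *Let $M$ be an $L$-module, $E$ an $A$-module, and $\iota:E\to M$ an $A$-linear map. Let $N_t$ be the $\mathcal O$-span of the elements $l_1\cdots l_s\iota(e)$ with $s\le t$, and put $N_{-1}=0$. Then $N_t$ is an $A$-submodule, and*
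$$S^tB\otimes E\to N_t/N_{t-1},\qquad \bar l_1\cdots\bar l_t\otimes e\mapsto l_1\cdots l_t\iota(e)$$
*is well defined and surjective.*

*Proof.* Stability under $A$ follows from
$$a\,l_1\cdots l_s\iota(e)=\sum_il_1\cdots[a,l_i]\cdots l_s\iota(e)+l_1\cdots l_s\iota(a\cdot e).$$
Modulo $N_{t-1}$, the expression $l_1\cdots l_t\iota(e)$ is $\mathcal O$-multilinear by the Leibniz rule. It is symmetric in the $l_i$ by the commutator relation. It vanishes modulo $N_{t-1}$ when $l_t\in A$. ∎

**Lemma 3.** *The resulting surjection $S^tB\to D_t/D_{t-1}$ is bijective.*

*Proof.* This is standard. We use Rinehart's theorem [10]: if $L$ is projective over $\mathcal O$, then $S(L)\to\operatorname{gr}U(L)$ is an isomorphism.

For a prime $\mathfrak p$ of $\mathcal O$, it follows that $\mathcal O_{\mathfrak p}\otimes U(L)\to U(L_{\mathfrak p})$ is a filtered isomorphism. This map carries $\mathcal O_{\mathfrak p}\otimes U(L)A$ onto $U(L_{\mathfrak p})A_{\mathfrak p}$. We may therefore assume that $A$ and $B$ are free.

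Choose a basis $(x_i),(a_i)$ of $L$ in which the $a_i$ form a basis of $A$. The ordered monomials $x^\mu a^\lambda$ form a left $\mathcal O$-basis of $U(L)$. Each $a^\lambda a_i$ is a combination of monomials $a^{\lambda'}$, with no constant term because it kills $1\in\mathcal O$. For $f\in\mathcal O$, each $x^\mu f$ is a combination of ordered monomials $x^{\mu'}$. Hence $U(L)A=\sum_iU(L)a_i$ is exactly the span of the $x^\mu a^\lambda$ with $\lambda\ne0$. So the $x^\mu\cdot1$ form a basis of $D$. ∎

In particular $D_1=\mathcal O\oplus B$ as an $A$-module. Since all $S^tB$ are projective, each $D_n$ is an $\mathcal O$-direct summand of $D$. Thus charts exist.

## 3. Proof of Theorem A

### The construction

For $l_1,\dots,l_n\in L$ and $I=\{i_1<\dots<i_s\}$, write $l_I=l_{i_1}\cdots l_{i_s}\cdot1\in D$. Let $D_+$ be the kernel of the $L$-linear map $D\to\mathcal O$ sending $1$ to $1$. It is an $L$-submodule, spanned by the nonempty words.

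Let $L$ act on $S(D_+)$ by derivations, and define a second action by
$$l*s=\langle l\cdot1\rangle\,s+l\cdot s .$$
This is $\mathcal O$-linear in $l$ and satisfies the Leibniz rule in $s$. Moreover
$$l*(l'*s)-l'*(l*s)=\big\langle(ll'-l'l)\cdot1\big\rangle s+[l,l']\cdot s=[l,l']*s .$$
So $*$ is an $L$-module structure. Since $A*1=0$, there is an $L$-linear map $\gamma:D\to(S(D_+),*)$ with $\gamma(1)=1$. By induction,
$$\gamma(l_{[n]})=\sum_{\mathcal P\vdash[n]}\prod_{I\in\mathcal P}\langle l_I\rangle,$$
because each new letter either forms its own block or is placed in front of an existing block.

For a chart $\pi$, define $\Psi=\Psi_\pi=S(\pi)\gamma:D\to S(B)$. Thus
$$\Psi(l_{[n]})=\sum_{\mathcal P\vdash[n]}\prod_{I\in\mathcal P}\pi(l_I).\tag{4}$$
The leading term is $\bar l_1\cdots\bar l_n$, so $\Psi$ is a filtered isomorphism by Lemma 3. Also $\operatorname{pr}\Psi=\pi$ and $\Psi(D_+)=S_+B$. Identity (3), with $x_I=\pi(l_I)$, gives
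$$\gamma_B\Psi=S(\Psi)\gamma.\tag{5}$$

Transport the $L$-action from $D$ to $S(B)$ by $\Psi$. Put $\theta(l;s)=\operatorname{pr}(l\cdot s)$, and let $\theta_n$ be its restriction to $s\in S^nB$. By (5) and the $L$-linearity of $\gamma$,
$$\gamma_B(l\cdot s)=\langle\bar l\rangle\gamma_B(s)+l\cdot\gamma_B(s),$$
where $l$ acts on $S(S_+B)$ by derivations. Take $s=b_1\cdots b_n$ and apply $S(\operatorname{pr})$. A term survives only if every block on which $l$ does not act is a singleton. Hence
$$l\cdot(b_1\cdots b_n)=\bar l\,b_1\cdots b_n+\sum_{I\ne\emptyset}\theta(l;b_I)\,b_{I^c}.\tag{6}$$

By the Leibniz rule, $\theta_n$ is $\mathcal O$-bilinear for $n\ge2$, and $\nabla_lb:=\theta_1(l;b)$ is an $L$-connection. Since $\nabla_l\bar l'=\pi(ll'\cdot1)$, this connection is torsion-free and extends the Bott action.

For $l=a\in A$, formula (6) is (1), with $R_n=\theta_n|_A$. This is the required Kapranov structure.

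### The four assertions

**1.** By (5) and Lemma 1, $\Psi_{\pi'}\Psi_\pi^{-1}$ is formal. It is $A$-linear by construction and restricts to the identity on $B$. These maps are clearly compatible with composition.

**2.** Apply $\operatorname{pr}$ to $a\cdot(l\cdot b)-l\cdot(a\cdot b)=[a,l]\cdot b$. This gives
$$R_2(a;\bar l\,b)+\nabla_a\nabla_lb-\nabla_l\nabla_ab=\nabla_{[a,l]}b.$$
So $R_2(a;\bar l\,b)=-R^\nabla(a,l)b$.

**3.** Here $B$ is a subalgebra of $L$, and $U(B)\to D$ is bijective by Lemma 3. Since the given connection is flat and torsion-free, $b*s=bs+\nabla_bs$ is a $B$-module structure on $S(B)$. Define $\Phi:D\to S(B)$ by $\Phi(u\cdot1)=u*1$ for $u\in U(B)$.

The induction used for $\gamma$ shows that $\Phi(b_1\cdots b_n\cdot1)$ is a sum over partitions, in which a block $\{i_1<\dots<i_s\}$ contributes $\nabla_{b_{i_1}}\cdots\nabla_{b_{i_{s-1}}}b_{i_s}$. Comparing with (4), we get $\Phi=\Psi_\pi$ for the chart $\pi=\operatorname{pr}\Phi$.

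In this chart $b\cdot s=bs+\nabla_bs$, so $\theta_n(b;-)=0$ for $n\ge2$. For $s\in S^nB$ with $n\geq 2$, apply $\operatorname{pr}$ to $a\cdot(b\cdot s)-b\cdot(a\cdot s)=[a,b]\cdot s$. We obtain
$$R_{n+1}(a;bs)=\nabla_b\big(R_n(a;s)\big)-R_n(a;\nabla_bs)-R_n(\operatorname{pr}_A[b,a];s).$$
This is $R_{n+1}=\partial^\nabla R_n$.

**4.** By [1, 2], $\mathrm{PBW}:S(B)\to D$ is a filtered coalgebra isomorphism that is the identity on $\mathcal O\oplus B$. The coproduct on $D$ is $\Delta l_{[n]}=\sum_Il_I\otimes l_{I^c}$. Formula (4) shows that every $\Psi_\pi$ is a coalgebra map too. In characteristic zero, a coalgebra map $D\to S(B)$ preserving $1$ is determined by its projection to $B$. Hence $\mathrm{PBW}^{-1}=\Psi_\pi$ for $\pi=\operatorname{pr}\circ\mathrm{PBW}^{-1}$. ∎

## 4. Proof of Theorem B

**Lemma 4.** *Let $n\geq1$. A chart $\pi$ is $n$-linear if and only if $\pi|_{D_n}$ is $A$-linear. The following are equivalent:*

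1. *The pair is $n$-linearizable.*
2. *The filtration of $D_n$ splits as a filtration of $A$-modules.*
3. *Some $A$-linear map $D_n\to B$ kills $1$ and is the identity on $B$.*
4. *An $n$-linear chart exists.*

*Proof.* For $s\in S^kB$ with $k\ge2$, we have $\operatorname{pr}s=0$ and $\operatorname{pr}(a\cdot s)=R_k(a;s)$. This proves the first assertion.

Formal isomorphisms and their inverses preserve the filtration, so 1 implies 2. A splitting gives an $A$-linear projection onto $D_1=\mathcal O\oplus B$, so 2 implies 3. A map as in 3 extends to a chart because $D_n$ is a direct summand, so 3 implies 4. Finally, 4 implies 1 by definition. ∎

Let $\pi$ be $(n-1)$-linear. Write $C$ for $S(B)$ with the transported $L$-action, and put $C_+=S_+B$ and $C_{\le t}=S^{\le t}B$. The action of $A$ on $C_{\le n-1}$ is the linear action $\nabla$. For $s\in S^nB$ we have $a\cdot s=\nabla_as+R_n(a;s)$. By (2), $d_AR_n=0$.

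The charts agreeing with $\pi$ on $D_{n-1}$ restrict on $C_{\le n}$ to the maps $\operatorname{pr}+f$, where $f:S^nB\to B$ is arbitrary. Such a map is $A$-linear exactly when
$$R_n(a;s)=\nabla_a(f(s))-f(\nabla_as),$$
that is, when $R_n=d_Af$. By Lemma 4, this proves the extension criterion.

The torsion bound comes from the next lemma, which uses the action of all of $L$.

**Lemma 5.** *Let $1\le i\le n-2$ and $m=n-i$. Give $S^iB\otimes S^mB$ the linear $A$-action. There is an $A$-linear map*
$$\mu:S^iB\otimes S^mB\to C_{\le n}\qquad\text{with}\qquad\mu(s'\otimes s)\equiv s's\pmod{C_{\le n-1}}.$$

*Proof.* Consider the $L$-module
$$M=\big(C\otimes S^m(C_+)\big)\oplus C,$$
where $L$ acts on the first summand by the Leibniz rule. Define
$$\iota:S^mB\to M,\qquad\iota(b_1\cdots b_m)=\big(1\otimes\langle b_1\rangle\cdots\langle b_m\rangle,\ b_1\cdots b_m\big).$$
This map is $A$-linear because $m\le n-1$. Let $N_t\subset M$ be as in Lemma 2.

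The first component of any element of $N_i$ lies in $C_{\le i}\otimes S^m(C_+\cap C_{\le i+1})$. Since $i+1\le n-1$, the map $\operatorname{pr}$ is $A$-linear on $C_{\le i+1}$. Taking the first component and applying $\mathrm{id}\otimes S^m(\operatorname{pr})$ therefore gives an $A$-linear map
$$T:N_i\to C_{\le i}\otimes S^mB .$$
For $t\le i$, the Leibniz rule and (6) give
$$T\big(l_1\cdots l_t\,\iota(s)\big)\equiv\bar l_1\cdots\bar l_t\otimes s\pmod{C_{\le t-1}\otimes S^mB}.$$
So $T$ is filtered, and the composite
$$S^tB\otimes S^mB\twoheadrightarrow N_t/N_{t-1}\xrightarrow{\ \operatorname{gr}T\ }S^tB\otimes S^mB$$
is the identity. Both arrows are therefore bijective, and $T$ is a filtered isomorphism.

Let $\mu$ be the second component of $T^{-1}$, restricted to the $A$-submodule $S^iB\otimes S^mB$. We have
$$T^{-1}(\bar l_1\cdots\bar l_i\otimes s)\equiv l_1\cdots l_i\,\iota(s)\pmod{N_{i-1}}.$$
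Second components of elements of $N_{i-1}$ lie in $C_{\le n-1}$. By (6), $\mu(\bar l_1\cdots\bar l_i\otimes s)\equiv\bar l_1\cdots\bar l_i\,s$ modulo $C_{\le n-1}$. ∎

Let $\Delta_i:S^nB\to S^iB\otimes S^{n-i}B$ send $b_{[n]}$ to $\sum_{|I|=i}b_I\otimes b_{I^c}$. It is equivariant for the linear actions. For $1\le i\le n-2$, the map $\sigma=\mu\Delta_i$ satisfies
$$a\cdot\sigma(s)=\sigma(\nabla_as),\qquad\sigma(s)\equiv\binom ni s\pmod{C_{\le n-1}}.$$
Apply $\operatorname{pr}$ to the first identity and put $f=\operatorname{pr}\sigma$. This gives
$$\binom niR_n(a;s)+\nabla_a(f(s))=f(\nabla_as).$$
Hence $\binom ni[R_n]=0$. If $n\ge3$, this also covers $i=n-1$, because $\binom n{n-1}=\binom n1$.

It is classical that $\gcd_{0<i<n}\binom ni=\nu(n)$. Indeed, write $n=p^ru$ with $p\nmid u$. Modulo $p$ we have $(1+z)^n=(1+z^{p^r})^u$, which equals $1+z^n$ exactly when $u=1$. Also $\binom{p^r}{p^{r-1}}$ is divisible by $p$ exactly once. This proves $\nu(n)[R_n]=0$ for $n\ge3$.

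If $n=2$ and $\alpha=0$, then by Theorem A the pullback of $R_2$ to $B\otimes B$ is a coboundary $d_Ag$. Composing with $\Delta_1$ gives $2R_2=d_A(g\Delta_1)$.

Consequences 1 and 2 follow from Lemma 4, since $\nu(n)$ is invertible in the degrees concerned. For consequence 3, every successive obstruction vanishes. We obtain $n$-linear charts $\pi_n$ with $\pi_n=\pi_{n-1}$ on $D_{n-1}$. They stabilize on each $D_t$ and define an $A$-linear chart, for which all $R_n$ vanish. ∎

## 5. Proof of Theorem C

Put $n=q=p^r$ and $V=\Bbbk^n$, and let $G$ be the group scheme $GL(V)$. We construct a nilpotent Lie algebra $\mathfrak g$ with a $G$-action by freely adjoining an equivariant chart up to order $n-1$. We then detect the obstruction in order $n$ using a transitive $p$-group of permutation matrices.

### 5.1 Tensor modules

A *tensor module of degree $d$* is a $G$-subquotient of a finite direct sum of copies of $V^{\otimes d}$. Its weights lie in $\mathbb N^n$ and have sum $d$. For a tensor module $M$ of degree $n$, let $M^\circ$ be its weight space of weight $(1,\dots,1)$. The functor $M\mapsto M^\circ$ is exact, and the symmetric group $\mathfrak S_n\subset G$ acts on $M^\circ$.

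For $i\neq k$, the transposition $(i\,k)$ acts on $M^\circ$ as
$$E_{ik}E_{ki}-\mathrm{id},\tag{7}$$
where the $E_{ik}\in\mathfrak{gl}(V)$ are the matrix units. It suffices to check this on $(V^{\otimes n})^\circ$. There $E_{ki}$ replaces the basis vector $v_i$ by $v_k$. Then $E_{ik}$ replaces either of the two copies of $v_k$ by $v_i$, which gives the identity plus the transposition.

### 5.2 The pair

Consider graded Lie algebras $\mathfrak h=\bigoplus_{d\ge1}\mathfrak h_d$ with a $G$-action, such that each $\mathfrak h_d$ is a tensor module of degree $d$. Assume that $\mathfrak h$ is free on finitely many homogeneous generators. The span of the generators need not be $G$-stable. Write $U(\mathfrak h)_d$ for the part of degree $d$, which is again a tensor module, and $U^{\le t}$ for the order filtration.

Let $Y$ be a $G$-submodule with $\mathfrak h_m\subset Y\subset U(\mathfrak h)_m$, and let $Y'$ be a copy of $Y$. The *enlargement* $\mathfrak h'$ of $\mathfrak h$ along $Y$ is obtained by freely adjoining $Y'$ in degree $m$ and identifying the two copies of $\mathfrak h_m$. This construction is $G$-equivariant, and its graded pieces are tensor modules.

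Let $Z$ be a vector space complement of $\mathfrak h_m$ in $Y'$. By the universal property, $\mathfrak h'$ is free on the old generators together with a basis of $Z$. Consequently nothing changes in degrees below $m$, and
$$\mathfrak h'_m=Y',\qquad U^{\le t}(\mathfrak h')_m=U^{\le t}(\mathfrak h)_m\oplus_{\mathfrak h_m}Y'\quad(t\ge1),$$
where $\oplus_{\mathfrak h_m}$ denotes the pushout. There is a $G$-equivariant *fold map* $Y\oplus_{\mathfrak h_m}Y'\to Y'$ that identifies each summand with $Y'$.

Start with the free Lie algebra $\mathfrak h^{(1)}$ on $V$. For $m=2,\dots,n-1$, let $\mathfrak h^{(m)}$ be the enlargement of $\mathfrak h^{(m-1)}$ along all of $U(\mathfrak h^{(m-1)})_m$. Put
$$\mathfrak f=\mathfrak h^{(n-1)},\qquad X=U(\mathfrak f)_n,\qquad Y=U^{\le n-1}(\mathfrak f)_n .$$
Enlarge $\mathfrak f$ along this $Y$, and divide by the ideal of elements of degree greater than $n$. The result is a finite-dimensional Lie algebra $\mathfrak g$ with $\mathfrak g_n=Y'$. Taking this quotient does not change the enveloping algebra in degrees at most $n$.

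Our pair is
$$\mathcal O=\Bbbk,\qquad A=\mathfrak{gl}(V),\qquad L=A\ltimes\mathfrak g .$$
Here $B=\mathfrak g$ and $D=U(\mathfrak g)$, with $A$ acting by derivations. The connection $\nabla_{a+x}b=[a,b]$, for $a\in A$ and $x,b\in\mathfrak g$, is flat. So $\alpha=0$.

Define a map $U^{\le n-1}(\mathfrak g)\to\mathfrak g$ degree by degree. Use the identity in degree $1$, the fold maps in degrees $2,\dots,n$, and zero in all other degrees. This map is $G$-equivariant and is the identity on $\mathfrak g$. By Lemma 4, the pair is $(n-1)$-linearizable.

### 5.3 A cohomological test

Identify $[n]$ with $\Gamma=(\mathbb Z/p)^r$. Translation makes $\Gamma$ a transitive subgroup of $\mathfrak S_n$. With $\beta$ the Bockstein, put
$$e=\prod_{0\ne\chi\in\operatorname{Hom}(\Gamma,\mathbb F_p)}\beta(\chi)\in H^{\mathrm{even}}(\Gamma;\Bbbk).$$
The Bocksteins of a basis of $\operatorname{Hom}(\Gamma,\mathbb F_p)$ generate a polynomial subalgebra of $H^*(\Gamma;\Bbbk)$. The class $e$ is a product of nonzero linear forms in it, so $e$ is not nilpotent. It restricts to zero on every proper subgroup, because some $\chi\ne0$ vanishes there.

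For a $\Bbbk\Gamma$-module $M$, set $\mathcal H(M)=H^*(\Gamma;M)[e^{-1}]$. Short exact sequences give long exact sequences for $\mathcal H$, and $\mathcal H(\Bbbk)\ne0$.

**Vanishing test.** *Suppose $M$ is a finite direct sum of subspaces permuted by $\Gamma$, and no index is fixed by all of $\Gamma$. Then $\mathcal H(M)=0$. The same holds if $M$ has a finite filtration whose quotients have this form.*

Indeed, such a direct sum is a sum of modules induced from proper subgroups. By Shapiro's lemma, $e$ acts on their cohomology through its restrictions, which are zero. The filtered case follows from the long exact sequences.

**Claim 1: $\mathcal H(X^\circ)=0$.**

Let $2\le m\le n$. The algebra $U(\mathfrak h^{(m-1)})$ is free associative on generators of degree less than $m$. Filter it by the powers of its augmentation ideal $\mathfrak m$. The associated graded algebra is $G$-equivariantly the tensor algebra on $W=\mathfrak m/\mathfrak m^2$, and $W_m=0$. Hence
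$$\operatorname{gr}U(\mathfrak h^{(m-1)})_m=\bigoplus_{s\ge2}\ \bigoplus_{d_1+\dots+d_s=m}W_{d_1}\otimes\dots\otimes W_{d_s}.\tag{8}$$
Take $m=n$ and decompose each factor into weight spaces. Then $\operatorname{gr}X^\circ$ is a direct sum indexed by ordered partitions of $[n]$ into at least two nonempty parts. A transitive group fixes no such ordered partition, so the test applies.

**Claim 2: $\mathcal H\big((Y/\mathfrak f_n)^\circ\big)=0$.**

By the PBW theorem, $Y/\mathfrak f_n$ has a filtration with quotients $S^t(\mathfrak f)_n$ for $2\le t\le n-1$. These involve only the $\mathfrak f_m$ with $m<n$.

We have $\mathfrak f_1=V$. For $2\le m<n$, the $G$-module $\mathfrak f_m$ is a copy of $U(\mathfrak h^{(m-1)})_m$, so it has a filtration with associated graded module (8). These filtrations induce a finite $G$-stable filtration on $S^t(\mathfrak f)_n$, with associated graded module $S^t(\operatorname{gr}\mathfrak f)_n$.

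The $(1,\dots,1)$ weight space of the latter is a direct sum indexed by the following data:

- a partition of $[n]$ into $t$ blocks;
- for each block that is not a singleton, an ordered partition of that block into at least two nonempty parts.

Since $t<n$, some block is not a singleton. The union of the first parts of all such blocks is a nonempty proper subset of $[n]$. The stabilizer of the index preserves this subset, so it is not all of $\Gamma$. The test proves the claim.

### 5.4 The obstruction

By PBW, $X/Y=S^nV$, so $(X/Y)^\circ$ is the trivial module $\Bbbk$. Claim 1 and the long exact sequence give $\mathcal H(Y^\circ)\ne0$. By Claim 2, the inclusion induces an isomorphism
$$\mathcal H(\mathfrak f_n^\circ)\xrightarrow{\ \sim\ }\mathcal H(Y^\circ)\ne0.\tag{9}$$

Suppose the pair were $n$-linearizable. Lemma 4 would give a $\mathfrak{gl}(V)$-linear map $\pi:U^{\le n}(\mathfrak g)\to\mathfrak g$ that is the identity on $\mathfrak g$. Restrict it to $X^\circ\subset U^{\le n}(\mathfrak g)$.

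Each $E_{ii}$ acts as $1$ on $X^\circ$. So $\pi(X^\circ)$ lies in the sum of the weight spaces of $\mathfrak g$ whose weights $w$ satisfy $w_i\equiv1\pmod p$ for all $i$. Weights of $\mathfrak g$ are nonnegative and have sum at most $n$, which forces $w=(1,\dots,1)$.

Thus $\pi$ maps $X^\circ$ to $\mathfrak g_n^\circ\cong Y^\circ$. By (7), this map is $\mathfrak S_n$-equivariant. On $\mathfrak f_n^\circ$ it is the inclusion into $Y^\circ$. Therefore the nonzero map (9) factors through $\mathcal H(X^\circ)=0$, a contradiction. ∎

By Lemma 4, even the filtration of the $A$-module $D_q$ fails to split in this example. For $q=2$, the algebra $\mathfrak g$ is the three-dimensional Heisenberg algebra.

## 6. Proof of Theorem D

By [1, §2], the PBW map is determined by $\mathrm{PBW}(1)=1$ and
$$\mathrm{PBW}(x^{n+1})=jx\cdot\mathrm{PBW}(x^n)-\mathrm{PBW}\big(\nabla_{jx}(x^n)\big).$$
This depends on $\nabla$ only through $\nabla_{jx}x$. Subtracting half the torsion from $\nabla$ therefore does not change it.

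Use the chart with $\Psi_\pi=\mathrm{PBW}^{-1}$, provided by Theorem A. The recursion says that
$$\theta_1(jx;x)=\nabla_{jx}x,\qquad\theta_n(jx;x^n)=0\quad(n\ge2).\tag{10}$$
Both $\theta_1$ and $\nabla$ are torsion-free and extend the Bott action. Their difference is thus a symmetric tensor on $B$. It vanishes on the diagonal, so $\theta_1=\nabla$.

All series below are formal, and identities are read degree by degree in $x$. Define $\omega=\omega(x):L\to B$ by
$$\omega\, l=\bar l+\sum_{n\ge2}\frac{\theta_n(l;x^n)}{n!}.$$
Write $\partial_v\omega$ for its derivative with respect to $x$ in the direction $v$. For sections $x,v$ of $B$, formula (6) gives
$$l\cdot e^x=(\omega l+\nabla_lx)\,e^x,\qquad\operatorname{pr}\big(l\cdot(v\,e^x)\big)=\nabla_lv+(\partial_v\omega)\,l .$$
By (10), $\omega(x)jx=x$. Differentiating this identity gives
$$(\partial_v\omega)\,jx=v-\omega jv .$$

Now put $v=\omega l+\nabla_lx$ and $w=x+\nabla_xx$, so that $l\cdot e^x=ve^x$ and $jx\cdot e^x=we^x$. Apply $\operatorname{pr}$ to
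$$l\cdot(jx\cdot e^x)-jx\cdot(l\cdot e^x)=[l,jx]\cdot e^x .$$
The result is
$$\nabla_lw+(\partial_w\omega)l-\nabla_xv-v+\omega jv=\omega[l,jx]+\nabla_{[l,jx]}x.\tag{11}$$
Since $\nabla$ is torsion-free, $[l,jx]=j\nabla_lx-\nabla_xl$. By the definition of $\delta$,
$$(\delta\omega)l=\nabla_x(\omega l)-(\partial_{\nabla_xx}\omega)l-\omega\nabla_xl .$$

Substitute these identities and the expressions for $v$ and $w$ into (11). The terms $\nabla_lx$ cancel, as do the terms $\omega j\nabla_lx$. The terms $\nabla_l\nabla_xx-\nabla_x\nabla_lx-\nabla_{[l,jx]}x$ combine to $Kl$. Let $\mathsf E$ be multiplication by the degree in $x$, so that $\partial_x\omega=\mathsf E\omega$. What remains is the Riccati equation
$$(\mathsf E-\delta)\,\omega=\omega-\omega j\omega-K.\tag{12}$$

The operator $\delta$ raises degree by one, and $\omega j-\mathrm{id}$ starts in degree two. So there is a unique $\operatorname{End}(B)$-valued series $P$ with $P_0=\mathrm{id}$ and
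$$(\mathsf E-\delta)P=P(\omega j-\mathrm{id}).$$
It has $P_1=0$. Put $Q=P\omega$, so that $Q_0l=\bar l$ and $Q_1=0$. Since $\mathsf E-\delta$ is a derivation for composition, (12) gives
$$(\mathsf E-\delta)Q=P(\omega j\omega-\omega)+P(\omega-\omega j\omega-K)=-PK .$$
The defining equation of $P$ reads
$$(\mathsf E-\delta+1)P=Qj .$$
The parts of degree $n$ of these two equations are the stated recursions. Finally, $\omega=P^{-1}Q$, and $\omega a=\sum_{n\ge2}R_n(a;x^n)/n!$ for $a\in A$. ∎

For example, every smooth Lie pair satisfies
$$R_2(a;x^2)=-Ka,\qquad R_3(a;x^3)=-(\delta K)a,\qquad R_4(a;x^4)=-(\delta^2K+KjK)a .$$
For a matched pair with a flat torsion-free $B$-connection, $j$ is parallel and $Kj=0$. Then $P=\mathrm{id}$, and the recursion becomes $nQ_n=\delta Q_{n-1}$ for $n\geq3$. This is the formula of [1].
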